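\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\def\ints{{\mathbb Z}}
\def\rats{{\mathbb Q}}
\def\WW{{\mathbb W}}
\def\CC{{\mathbf C}}
\def\cO{{\mathcal O}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cJ{{\mathcal J}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\bA{{\mathbf A}}
\def\bE{{\mathbf E}}
\def\bg{{\mathbf g}}
\def\bs{{\mathbf s}}
\def\bx{{\mathbf x}}
\def\by{{\mathbf y}}
\def\bl{{\boldsymbol\lambda}}
\def\fb{{\mathfrak b}}
\def\ph{\varphi}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\AH}{AH}
\DeclareMathOperator{\rsw}{rsw}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
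\numberwithin{equation}{section}

\begin{document}

\title[Conductors of radical extensions]{Conductors of radical extensions of local fields with arbitrary residue field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a complete discrete valuation field of mixed characteristic $(0,p)$ whose residue field need not be perfect. For every $a\in K^\times$ and $n\geq 1$, we calculate exactly the conductor of $K(\zeta_{p^n},\sqrt[p^n]{a})/K$ for the logarithmic ramification filtration of Abbes and Saito. The answer is expressed by the pole orders, modulo $p^n$, of two explicit differential forms. When $K$ contains $\zeta_4$ and $\zeta_{p^n}$, the leading term of one of these forms is Kato's refined Swan conductor of the Kummer character of $a$.
\end{abstract}

\maketitle

In this paper we compute the conductors of radical extensions in mixed characteristic, with no assumption on the residue field. Let $K$ be a complete discrete valuation field of characteristic $0$ with residue field $k$ of characteristic $p$. For $a\in K^\times$, write $h_n(a)$ for the conductor of $K(\zeta_{p^n},\sqrt[p^n]{a})/K$. By this we mean the largest jump of the logarithmic filtration of \cite{AS}, which is the usual upper numbering if $k$ is perfect. Obus \cite[Theorem 5.1]{Ob} calculated $h_n(a)$ for $p=2$ and $K=\Frac(W(k))$, with $k$ algebraically closed. Our main result (Theorem \ref{Tmain}) calculates it for all $p$, $K$, $n$ and $a$.

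To describe the answer, set $q=p$ if $p$ is odd and $q=4$ if $p=2$. Suppose that $k$ is separably closed and $\zeta_q\in K$. Present $\cO_K$ as a quotient of $\Lambda[[u]]$, where $\Lambda$ is a Cohen ring of $k$. We lift $a$ and $\zeta_q$ to power series $A$ and $Z$ of a special shape, which we call \emph{primitive} and which are found by successive approximation. Put $s=Z^q-1$, and let $|\cdot|_n$ denote the order of the pole at $u=0$ modulo $p^n$. Then
$$h_n(a)=\max\left(\left|\frac{d\log A}{s}\right|_n,\ \ |d\log s|_n+\frac1p\left|\frac{d\log A}{s}\right|_1\right).$$
The second entry equals $h_n(1)+h_1(a)/p$, and it matters only if $\zeta_{p^n}\notin K$. The formula determines all higher ramification groups of all $p$-power radical extensions of $K$ (Corollary \ref{Cfiltration}). For odd $p$ the assumptions cost nothing, since they hold after a tame base change. If $p=2$ and $\zeta_4\notin K$, we obtain $h_n(a)$ by applying the formula over one explicit extension of $K$.

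There are two lines of earlier work. The first concerns perfect residue fields. For $a$ in an absolutely unramified field, conductors were computed by Coleman and McCallum \cite{CM}, Prapavessi \cite{Pr} and Sharifi \cite{Sh1} from reciprocity laws, and by Viviani \cite{Vi} and Obus \cite{Ob} from towers of extensions of degree $p$. For $a$ in a cyclotomic field, \cite[\S4]{Ob} gives upper bounds and some exact values. Hamada \cite{Ha} and Sharifi \cite{Sh2} have partial results over finite extensions of $\rats_p(\zeta_{p^n})$. Over these last fields, and for odd $p$, our formula can also be extracted from the Br\"uckner--Vostokov reciprocity law \cite[Chapter VII]{FV}. That law suggested the denominator $s$, and primitive lifts are modelled on the Shafarevich basis \cite[Chapter VI]{FV}.

The second line concerns imperfect residue fields, which arise whenever one studies a cover of an arithmetic scheme along a component of its special fiber. In equal characteristic, Kato's Swan conductor and its refinement can be read from a Witt vector \cite{Ka}. In mixed characteristic there is such a recipe for characters of order $p$ (\cite{Ka}, \cite[\S5]{We}). For order $p^n$, Dang and Nguyen-Dang point out that no algorithm is known for computing the refined Swan conductor from the Kummer class \cite[\S8.2]{DN}. Theorem \ref{Tmain}(ii) supplies one: it is the leading term of $d\log A/s$.

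The proof uses no reciprocity law. Following Borger \cite{Bo}, Saito \cite{Sa1} and Kato--Leal--Saito \cite{KLS}, we test ramification on extensions of $K$ with perfect residue field (\S\ref{Shigher}). We construct primitive lifts in \S\ref{Sprimitive}, and show in \S\ref{Spoles} that their pole orders grow regularly with $n$. In \S\ref{Sdisc} we interpret the conductor as a radius of convergence, an idea due to Colmez \cite{Co}. We linearize the Kummer equation by the Artin--Hasse exponential, as in the theory of displays (\cite{Zi}, \cite{La}). The main point is that the first Taylor coefficient of the resulting equation governs the radius. (For a related description of ramification by differential forms in characteristic $p$, see \cite{Ab}.) The main theorem and some examples are in \S\ref{Smain}.

\section*{Conventions}
Fix a uniformizer $\pi$ of $K$. The valuation $v$, on $K$ and on all of its extensions, satisfies $v(\pi)=1$. Put
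$$e=v(p),\qquad e'=\frac{e}{p-1},\qquad e^*=pe'=e+e',\qquad \epsilon=\frac{e^*}{q}=v(\zeta_q-1).$$
Unramified base change does not affect conductors, so \emph{we assume that $k$ is separably closed}.

Fix a Cohen ring $\Lambda\subseteq\cO_K$ and elements $b_l\in\Lambda$, $l\in I$, lifting a (possibly infinite) $p$-basis of $k$. Let $R=\Lambda[[u]]$, which maps onto $\cO_K$ by $x\mapsto x(\pi)$. Put $b_0=u$; from now on $l$ runs through $I\sqcup\{0\}$. Let $\ph$ be the lift of Frobenius to $R$ with $\ph(b_l)=b_l^p$, and let $\partial_l=b_l\,\partial/\partial b_l$, so that $\partial_l\ph=p\ph\partial_l$. These extend to the $p$-adic completion $\cE$ of $R[1/u]$. For $f\in\cE$, its \emph{pole order modulo $p^n$} is
$$|f|_n=\min\{m\geq0 : u^mf\in R+p^n\cE\}.$$
The pole order of a form $\sum f_l\,d\log b_l$ is $\max_l|f_l|_n$.

\section{Higher ramification filtrations and base change}\label{Shigher}

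Let $L/K$ be a finite Galois extension with group $G$. Write $G^r$ and $G^r_{\rm nl}$ for the logarithmic and nonlogarithmic filtrations, and $h_{L/K}=\inf\{r>0: G^r=1\}$. If $K'/K$ is an extension of complete discrete valuation fields with ramification index $N$, put $h(K')=h_{LK'/K'}/N$. When $L=K(\zeta_{p^n},\sqrt[p^n]a)$ we write $h_n(a;K')$ for this number, and we use the same notation for $a\in K'$.

We use the following facts. See \cite{AS}, and the introduction and Theorem 2.3 of \cite{Sa2}.
\begin{enumerate}[(a)]
\item We have $h(K')\leq h_{L/K}$, with equality if $K'/K$ is log smooth (for instance, tame).
\item We have $G^{r+1}_{\rm nl}\subseteq G^r\subseteq G^r_{\rm nl}$. If $L/K$ has ramification index $1$, then $G^r=G^r_{\rm nl}$.
\item If $K'/K$ is tangentially dominant with perfect residue field, then it has ramification index $1$, and $G^{r+1}_{\rm nl}=\Gal(LK'/K')^r$ for $r>0$. Such a $K'$ always exists.
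\end{enumerate}

A \emph{test field} is an extension $K'/K$ as above whose residue field $k'$ is algebraically closed. Choose a uniformizer $\pi'$ and map $R'=W(k')[[t]]$ onto $\cO_{K'}$ by $t\mapsto\pi'$. Since $\Lambda$ is formally smooth, $\cO_K\to\cO_{K'}$ lifts to a map $j:R\to R'$ with $j(u)\in t^NR'^\times$. Conversely, any such $j$ defines a test field, and $j$ is determined by $k\to k'$ and an arbitrary choice of lifts $j(b_l)$. We need two families.
\begin{itemize}
\item For $p\nmid N$, the field $K^{(N)}$ is given by $j(u)=t^N$ and $j(b_l)=[\bar b_l]+[x_l]t$ for $l\in I$. Here $k'$ is the algebraic closure of the rational function field $k(x_l:l\in I)$.
\item The field $K_{l,N}$ is given by $k'=\bar k$, $j(u)=t^N(1+t)^{\delta_{0l}}$, and $j(b_i)=[\bar b_i](1+t)^{\delta_{il}}$ for $i\in I$.
\end{itemize}

\begin{lemma}\label{Ltest}
We have $h_{L/K}-1/N\leq h(K^{(N)})\leq h_{L/K}$. In particular, $h_{L/K}$ is the supremum of $h(K')$ over all test fields. Moreover, $[L:K]^2h_{L/K}\in\ints$.
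\end{lemma}

\begin{proof}
Up to unramified extension and completion, $K^{(N)}$ is the tangentially dominant extension of $K(\pi^{1/N})$ constructed in \cite[\S1.1]{Sa1}. So the inequalities follow from (a), (b) and (c). After a log smooth base change of ramification index $[L:K]$, the extension $L/K$ acquires ramification index $1$ (\cite[Introduction]{Sa2}). By (b) and (c), its conductor then differs by an integer from a classical one, whose denominator divides $[L:K]$.
\end{proof}

\section{Primitive lifts}\label{Sprimitive}

Let $D$ be a $p$-adically complete, $p$-torsion free ring with a lift of Frobenius $\ph$. There is a homomorphism
$$\ell:D^\times\to D,\qquad \ell(f)=\tfrac1p\log(f^p/\ph(f)).$$
Extend $\ph$ to $D[[T]]$ by $\ph(T)=T^p$. By Dwork's lemma, $\ell$ is an isomorphism from $1+TD[[T]]$ to $TD[[T]]$, with inverse
$$\Ex(g)=\exp\Big(\sum_{i\geq0}\ph^i(g)/p^i\Big).$$
If $T^i\mid g$, then $\Ex(g)\equiv1+g\pmod{T^{2i}}$.

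Each element of $\Lambda u^i$ is uniquely a $p$-adically convergent sum $\sum_\mu b^\mu\ph(x_\mu)$, where $b^\mu=\prod b_l^{\mu_l}$ and $0\leq\mu_l<p$. We extend this decomposition termwise to series in $u$, and call a series \emph{reduced} if its component with $\mu=0$ vanishes. The same definition applies in $\cE/p=k((u))$. There, the image of each $\partial_l$ consists of reduced elements, and a nonzero reduced element is not a $p$th power.

\begin{definition}
An element $A\in R$ is \emph{primitive} if $A=B^{p^\kappa}\Ex(g)$, where $g\in uR$ is reduced, $\kappa\geq0$, and either $B=1$, or $B\in u^i\Lambda^\times$ for some $i\geq 0$ and $B$ is not a $p$th power modulo $p$.
\end{definition}

For example, let $M\in uR$ be a monomial in the $b_l$ that is not a $p$th power. Then $1-M$ is primitive, since $\ell(1-M)=-\sum_{p\nmid i}M^i/i$.

For real $d>0$, let $\fb(d)$ be the ideal of $R$ generated by the $p^iu^{\lceil d/p^i\rceil}$, $i\geq0$. The binomial theorem gives $(1+\fb(d))^p\subseteq1+\fb(pd)$.

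\begin{lemma}\label{Lexist}
Let $a\in K^\times$.
\begin{enumerate}[(i)]
\item If $v(a-1)\geq d$ with $0<d\leq e^*$, then $a=A(\pi)$, where $A=\Ex(g)\in1+\fb(d)$ and $g\in\fb(d)$ is reduced.
\item For each $n$, there is a primitive $A$ with $A(\pi)\in a(K^\times)^{p^n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{To (i):} Suppose $a\equiv1+c\pi^i\pmod{\pi^{i+1}}$, with $c\in\Lambda$ and $i<e^*$. Write $cu^i=x+\ph(y)$ with $x$ reduced. Dividing $a$ by $\Ex(x)(\pi)\,(1+y(\pi))^p$ increases $i$. Once $i\geq e^*$, what remains is the $p$th power of an element $y'$ with $v(y'-1)\geq e'$, because $k$ is separably closed. Thus $a=\Ex(g_0)(\pi)\,a_1^p$, with $g_0\in u^{\lceil d\rceil}R$ reduced and $v(a_1-1)\geq d/p$. Repeat with $a_1$, and so on, and take $g=\sum p^ig_i$.

\emph{To (ii):} We may assume $v(a)\geq0$. The leading term of $a$, viewed in $u^{v(a)}k^\times$, is either a $p^n$th power or the $p^\kappa$th power of an element that is not a $p$th power. Divide it out and apply (i).
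\end{proof}

\begin{lemma}\label{Lreduced}
Let $g\in uR$ be reduced. If an ideal $J\subseteq R$ is stable under all $\partial_l$ and contains all $\partial_l\log\Ex(g)$, then $g\in J$.
\end{lemma}

\begin{proof}
Ideals of $R$ are closed. The operator $\Pi_l=\lim_i\partial_l^{(p-1)p^i}$ is the projection onto the components with $\mu_l\neq0$, and it preserves $J$. We have $\partial_l\log\Ex(g)\in\partial_lg+\ph(R)$. Applying $\lim_i\partial_l^{(p-1)p^i-1}$ gives $\Pi_lg\in J$. Hence $g\equiv\prod_{l\in I'}(1-\Pi_l)g\pmod J$ for every finite set $I'$. Since $g$ is reduced, the right side tends to $0$ as $I'$ grows.
\end{proof}

\section{Growth of pole orders}\label{Spoles}

\emph{In \S\ref{Spoles} and \S\ref{Sdisc} we assume that $\zeta_q\in K$.} Using Lemma \ref{Lexist}(i), fix a primitive $Z\in1+\fb(\epsilon)$ with $Z(\pi)=\zeta_q$, and set
$$s=Z^q-1,\qquad\lambda=Z^{q/p}-1,\qquad E=s/\lambda,\qquad\beta=\ph(\lambda)/s.$$
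Since $\epsilon<e$, the series $Z-1$ has order $\epsilon$ modulo $p$. So $\lambda$, $E$ and $s\equiv\lambda^p$ have orders $e'$, $e$ and $e^*$ modulo $p$. Also $E\equiv p\pmod u$, so $E$ generates the kernel of $R\to\cO_K$. Since $s\in\fb(e^*)$, we can write
\begin{equation}\label{Es}
s=\sum_{i\geq0}p^is_i,\qquad s_i\in u^{\lceil e^*/p^i\rceil}R.
\end{equation}
Reducing $s=(1+\lambda)^p-1$ modulo $p^2$ shows that $s_0/u^{e^*}$ and $s_1/u^{e'}$ are units.

For a primitive element $A$, put $\omega_l=\partial_lA/A\in R$ and
$$w_n=|d\log A/s|_n=\max_l|\omega_l/s|_n,\qquad z_n=|d\log s|_n.$$
We will often use the inequality
\begin{equation}\label{Eprod}
|ff'|_n\leq\max_{i+j=n+1}(|f|_i+|f'|_j),
\end{equation}
in which $j=1$ can be omitted if $p\mid f'$.

For $x\geq0$, define
$$\rho(x)=\min(px,\,x+e),\qquad\tau(x)=x-\min(x,e^*)/q.$$
The function $\rho(x)-x$ is nondecreasing, and strictly increasing on $[0,e']$. We have $\tau\rho\leq\rho\tau$. Indeed, equality holds on $[0,e']$; beyond $e'$, the function $\tau\rho(x)=x+e-\epsilon$ is at most $\tau(x)+e$ and grows no faster than $p\tau(x)$.

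A sequence $m_1,m_2,\ldots$ of nonnegative integers is \emph{growing} if $m_{n}\geq\rho(m_{n-1})$ for $n\geq2$. Then $m_n-m_{n-1}\geq(1-\frac1p)\min(m_n,e^*)$. Since $(1-\frac1p)^2\geq\frac1q$, it follows that
\begin{equation}\label{Egap}
m_{n-1}\leq\Big(1-\frac1p\Big)m_{n-1}+\frac{m_n}p\leq\tau(m_n),
\end{equation}
where the first inequality is strict if $m_n>0$.

\begin{lemma}\label{Lauto}
Let $f\in s^{-1}R$, so that $|f|_1\leq e^*$. Let $n\geq2$, and suppose $|f|_j\leq m_j$ for $j<n$, where $m_1,\ldots,m_{n-1}$ is growing. Then $|f|_n\leq\max(e^*,m_{n-1}+e)$. If $|f|_{n-1}=m_{n-1}>e'$, then $|f|_n=m_{n-1}+e$.
\end{lemma}

\begin{proof}
Write $f\equiv\sum_{j\leq n}p^{j-1}f_j\pmod{p^n}$, with $f_j\in u^{-m_j}R$ for $j<n$. By \eqref{Es},
$$sf\equiv p^{n-1}s_0f_n+\sum_{j<n}\ \sum_{i\leq n-j}p^{i+j-1}s_if_j\pmod{p^n}.$$
The term $s_if_j$ has order at least $-d_j$, where $d_j=m_j-e^*/p^{n-j}$. If $j\leq n-2$ and $d_j>0$, then $d_{j+1}\geq\rho(m_j)-\rho(e^*/p^{n-j})>d_j$. So the double sum has pole order at most $\max(0,d_{n-1})$, where $d_{n-1}=m_{n-1}-e'$. If $d_{n-1}>0$, only $p^{n-1}s_1f_{n-1}$ can attain this bound, and it does so when $|f|_{n-1}=m_{n-1}$. Since $sf$ has no pole, both claims follow.
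\end{proof}

In particular, $|1/s|_n=e^*+(n-1)e$. Since $\partial_ls\in q\cdot(u^\epsilon,p)$, we get $z_j=0$ if $p^{j-1}<q$, and $z_j\leq\rho^{j-1}(\epsilon)-\epsilon$ otherwise. These bounds form a growing sequence. So the least growing sequence $\hat z\geq z$ also satisfies
\begin{equation}\label{Ez}
\hat z_j=0\ \text{ if }p^{j-1}<q,\qquad\hat z_j\leq\rho^{j-1}(\epsilon)-\epsilon\leq(j-1)e.
\end{equation}
(We will see shortly that $\hat z=z$.) Call a growing sequence $m$ \emph{admissible} if
$$m_{i+j-1}\geq m_i+\hat z_j\qquad\text{for all }i,j\geq1.$$
For $j\geq2$, \eqref{Ez} gives $\hat z_{j+1}\geq\min(2\hat z_j,\hat z_j+e)\geq\frac j{j-1}\hat z_j$. Thus $\hat z_j/(j-1)$ is nondecreasing, and so $\hat z$ is admissible.

For $m$ admissible, let
$$\cM(m)=\{f\in\cE:|f|_n\leq m_n\text{ for all }n\},\qquad J(m)=R\cap s\cM(m).$$
By \eqref{Eprod}, $\cM(\hat z)\cM(m)\subseteq\cM(m)$.

\begin{lemma}\label{Lideal}
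We have $\beta\in\cM(\hat z)$ and $\beta\equiv1\pmod p$. For $m$ admissible, the ideal $J(m)$ is stable under $\ph$ and all $\partial_l$. If $A=B^{p^\kappa}\Ex(g)$ is primitive and $m\geq w$, then $J(m)$ contains $g$, $\ell(A)$, all $\partial_l\log\Ex(g)$, and, if $B\neq1$, also $p^\kappa$.
\end{lemma}

\begin{proof}
Stability under $\partial_l$ follows from $\partial_l(sf)/s=\partial_lf+f\,\partial_ls/s$. Lemma \ref{Lreduced} then gives $q\ell(Z)\in J(\hat z)$. Now
\begin{equation}\label{Ebeta}
\ph(\lambda)-s=Z^q\big(\exp(-q\ell(Z))-1\big)
\end{equation}
is a multiple of $q\ell(Z)$, which proves the claims about $\beta$.

Let $sf\in J(m)$. We have $\ph(sf)/s=\beta\ph(E)\ph(f)$, and we show by induction on $n$ that its pole order modulo $p^n$ is at most $m_n$. If $m_n\geq e^*$, then $m_n\geq\max(e^*,m_{n-1}+e)$ (with $m_0=0$), and Lemma \ref{Lauto} applies. If $m_n<e^*$, then since $\ph(E)\in(p,u^{pe})$,
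\begin{equation}\label{Ephi}
|\ph(E)\ph(f)|_j\leq\max(pm_{j-1},\,pm_j-pe)\leq m_j\qquad(j\leq n).
\end{equation}
Multiplication by $\beta$ preserves these bounds.

Finally, suppose $m\geq w$. If $B\neq1$, then some $\partial_l\log B$ is a unit of $\Lambda$, and $\ph^i(\omega_l)\in p^\kappa\Lambda^\times+u^{p^i}R$ for all $i$. So $p^\kappa\in J(m)$. In all cases, $J(m)$ therefore contains the $\partial_l\log\Ex(g)$. By Lemma \ref{Lreduced} it contains $g$, and hence $\ell(A)=p^\kappa\ell(B)+g$.
\end{proof}

\begin{prop}\label{Pgrowth}
Let $A$ be primitive, and let $m$ be the least admissible sequence with $m\geq w$. Then $m_1=w_1$, and for each $n$, either $m_n=w_n$ or $\tau(m_n)\leq\hat z_n$.
\end{prop}

\begin{proof}
Clearly $m_1=w_1$. We use induction on $n$. Suppose $n\geq2$ and $w_n<m_n$. Then $m_n=\max(\rho(m_{n-1}),m')$, where $m'$ is the maximum of $m_i+\hat z_j$ over $i+j=n+1$ with $j\geq2$.

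First suppose $m_n=m'=m_i+\hat z_j$. Since $m_i<m_n$, we have $\hat z_j>0$, so $p^{j-1}\geq q$. If $m_i\leq\epsilon$, then $m_n\geq\rho^{j-1}(m_i)\geq qm_i$. Hence $m_n-\hat z_n\leq m_i\leq\min(m_n,e^*)/q$, as desired. If $m_i>\epsilon$, then
$$\hat z_j=m_n-m_i\geq\rho^{j-1}(m_i)-m_i\geq\rho^{j-1}(\epsilon)-\epsilon\geq\hat z_j.$$
So $m_n=\rho^{j-1}(m_i)$. This forces $m_n=\rho(m_{n-1})$ and $m_{n-1}>\rho^{j-2}(\epsilon)\geq e'$.

We may therefore assume that $m_n=\rho(m_{n-1})$, and that either $m_{n-1}>e'$ or $m_n>m'$. If $\tau(m_{n-1})\leq\hat z_{n-1}$, then $\tau(m_n)\leq\rho(\hat z_{n-1})\leq\hat z_n$ and we are done. Otherwise, by induction, some $f=\omega_l/s$ has $|f|_{n-1}=m_{n-1}$. We show that this contradicts $w_n<m_n$.

If $m_{n-1}>e'$, the contradiction comes from Lemma \ref{Lauto}. So let $m'<m_n=pm_{n-1}\leq e^*$. Put $\gamma=\ell(A)/s\in\cM(m)$. Dividing $\omega_l-\ph(\omega_l)=\partial_l\ell(A)$ by $s$ gives
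$$f-\beta\ph(E)\ph(f)=\partial_l\gamma+\gamma\,\partial_ls/s.$$
We compare the terms in $u^{-m_n}$ modulo $p^n$. The series $f$ contributes nothing. Neither do $(\beta-1)\ph(E)\ph(f)$ and $\gamma\,\partial_ls/s$, whose pole orders are at most $m'$ by \eqref{Eprod} and \eqref{Ephi}. We have $\ph(E)\in p(1+uR)+u^{pe}R$, and $u^{pe}\ph(f)$ contributes nothing because $pw_n-pe<m_n$. The leading term of $f$ modulo $p^{n-1}$ is $p^{n-2}cu^{-m_{n-1}}$ with $c\in\Lambda^\times$, and the term of $\gamma$ in $u^{-m_n}$ has the form $p^{n-1}c'u^{-m_n}$. We obtain
$$-(\bar cu^{-m_{n-1}})^p=\partial_l(\bar c'u^{-m_n})\quad\text{in }k((u)).$$
This is impossible, as the right side is reduced.
\end{proof}

\begin{corollary}\label{Cz}
We have $\hat z=z$. In particular, $z$ is admissible.
\end{corollary}

\begin{proof}
For $A=Z^{q/p}$ we have $w_n=z_{n+1}$ and $m_n=\hat z_{n+1}$. By \eqref{Egap}, the inequality $\tau(\hat z_{n+1})\leq\hat z_n$ holds only if $\hat z_{n+1}=0$. So $m_n=w_n$ in all cases.
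\end{proof}

\section{Conductors as radii of convergence}\label{Sdisc}

Fix $n\geq1$, a test field $K'$, and $j:R\to R'$ as in \S\ref{Shigher}. Let $\CC$ be the completed algebraic closure of $K'$, let $\CC^\flat\supset\cO^\flat$ be its tilt, let $\WW=W(\cO^\flat)$, and let $\theta:\WW\to\cO_\CC$ be Fontaine's map. The valuation on $\cO^\flat$ is $v(c)=v(\theta[c])$. Choose a Teichm\"uller element $t_0$ with $\theta(t_0)=\pi'$, and a compatible system of Teichm\"uller elements $\varpi^r$ of valuation $r\in\rats$. For rational $r\geq0$, put
$$\cD_r=\WW[[Y]],\qquad Y=\varpi^{-r}X,\qquad\cD=\cD_0\subseteq\cD_r,\qquad\ph(X)=X^p.$$
For a series $x$, we write $x(0)$ for its constant term and $\dot x$ for the coefficient of $X$.

Map $R'$ to $\cD$ by $t\mapsto t_0(1+X)$, and let $\iota:R\to\cD$ be the composite with $j$. It does not commute with $\ph$. Write $\iota_0(x)=\iota(x)(0)$, and let $\bA,\bE,\bs,\bl$ be the images of $A,E,s,\lambda$. Then $\iota(u)\in\varpi\cD^\times$, so $\bE\equiv p\pmod\varpi$, and $\xi=\bE(0)$ generates $\ker\theta$. The ring
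$$S_r=\cD_r/(\bE)$$
is an $\cO_{K'}$-algebra. Since $(Y,\bE)$ is a regular sequence, $S_r$ is $Y$-adically complete with graded ring $\cO_\CC[Y]$. In particular it is a domain.

The following is a version of Colmez's description of the ramification filtration \cite{Co}. We prove it in the form we need.

\begin{prop}\label{Pdisc}
Let $L/K'$ be finite Galois, with uniformizer $\pi_L$, and let $h=v(\pi')h_{L/K'}$.
\begin{enumerate}[(i)]
\item If $r>h$, there is an $\cO_{K'}$-homomorphism $\cO_L\to S_r$ sending $\pi_L$ to a Teichm\"uller element times a unit.
\item If $0<r<h$, there is no $K'$-homomorphism $L\to S_r[1/p]$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $d=[L:K']>1$. Write $\pi'=f(\pi_L)$ with $f\in T^dW(k')[[T]]^\times$, so that $\cO_L=\cO_{K'}[[T]]/(f-\pi')$. Let $T_0$ be a Teichm\"uller element with $\theta(T_0)=\pi_L$. Write
$$f(T_0(1+V))/t_0-1=\sum_{i\geq1}[\gamma_i]V^i+\xi G_0(V),$$
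where the $\gamma_i\in\cO^\flat$ and the coefficients of $G_0$ tend $\varpi$-adically to $0$. In $S_r$, the element $\xi=\xi-\bE$ is a multiple of $t_0X$, and $\pi'=t_0(1+X)$. So the equation $f(T_0(1+V))=\pi'$ takes the form
\begin{equation}\label{Edisc}
\sum_{i\geq1}[\gamma_i]V^i=X(1+t_0G(V)).
\end{equation}
The zeros of $\sum\theta[\gamma_i]V^i$ in $\cO_\CC$ are the $\sigma\pi_L/\pi_L-1$, for $\sigma\in\Gal(L/K')$. Hence for $x\geq0$,
$$\phi(x):=\min_i(v(\gamma_i)+ix)=\sum_\sigma\min\big(x,\,v(\sigma\pi_L/\pi_L-1)\big).$$
This is the Herbrand function, rescaled to our valuation (\cite[IV, \S3]{Se}). So the minimum is attained only at $i=1$ if and only if $\phi(x)>h$.

\emph{To (i):} Substitute $V=[c]V_1$, where $[\gamma_1c]=\varpi^r$, and divide by $\varpi^r$. Then \eqref{Edisc} becomes $V_1+\sum_{i\geq2}[\gamma_i']V_1^i=Y(1+t_0G)$ with $\gamma_i'\in\cO^\flat$. By Hensel's lemma, this has a solution in $YS_r$.

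\emph{To (ii):} Choose $r<r_1<h$ and put $Y_1=\varpi^{-r_1}X$. The ring $S_r$ maps to the quotient $S$ by $\bE$ of the $\varpi$-adic completion of $\WW[Y_1]$. Since $(\varpi,\bE)$ is a regular sequence, $S$ is $\varpi$-torsion free and $\varpi$-adically complete, with $S/\varpi=(\cO^\flat/\varpi)[Y_1]$. So each nonzero element of $S$ has the form $[c]x$, where $x$ has nonzero reduction in $k'[Y_1]$. Assigning $v(c)$ to it defines a valuation on $S[1/p]$, extending $v$, whose ring of integers is $S$.

A homomorphism $L\to S[1/p]$ must preserve valuations, so it gives a solution $V\in S$ of \eqref{Edisc}. After composing with an automorphism of $L$, we may assume that $V$ vanishes at $Y_1=0$. Then $V=[c]V_1$, where the reduction $\bar V_1$ is a nonconstant polynomial. Comparing leading terms in \eqref{Edisc} gives $\phi(v(c))=r_1$ and $Q(\bar V_1)=Y_1$. Here $Q\in k'[V]$ has degree equal to the largest $i$ that attains the minimum $\phi(v(c))$. So $\deg Q=1$, and hence $r_1>h$, a contradiction.
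\end{proof}

Next we linearize the Kummer equation. Let $\mathfrak n_r=\bigcup_{\delta>0}(\varpi^\delta,Y)\cD_r$.

\begin{lemma}\label{Llinear}
There are compatible homomorphisms $P:\mathfrak n_r\to S_r^\times$, and an operator $\cL=\sum_{i\geq0}c_i\ph^i$ with $c_i\in\cD$, having the following properties.
\begin{enumerate}[(i)]
\item We have $P(\ph(x))=P(\bE x)$, and the sequence
$$Y\cD_r\xrightarrow{\ph-\bE}Y\cD_r\xrightarrow{P}1+YS_r\to1$$
is exact.
\item If $f\in1+\varpi^\delta\cD$ or $f\in1+X\cD$, then $f=P(\cL\ell(f))$ in $S_r$.
\item We have $c_0\equiv1\pmod{(p,\varpi)}$, and all $\dot c_i$ lie in the ideal $\mathfrak c=(\dot\bl,\bs(0),p^n)$ of $\WW$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\langle x\rangle\in W(\cD_r)$ be the Witt vector with ghost components $\ph^i(x)$. Write $\mathsf F,\mathsf V$ for the Frobenius and Verschiebung of $W(\cD_r)$, so that $\mathsf F\langle x\rangle=\langle\ph(x)\rangle$. Write $\langle\bE\rangle=[\bE]+\mathsf V(\varepsilon)$. In $W(\cD/(p,\varpi))$ we have $\langle\bE\rangle=p=\mathsf V(1)$, so $\varepsilon=1$ there. Hence $c=\prod_{i\geq0}\mathsf F^i(\varepsilon)$ converges to a unit of $W(\cD)$, and $c=\varepsilon\mathsf F(c)$. Define the $c_i$ recursively by $1=\sum_i\mathsf V^i(c\langle c_i\rangle)$.

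The set $\{x\in\cD:\dot x\in\mathfrak c\}$ is a $(p,\varpi)$-adically closed subring. It contains $\bE$, and it is stable under inverting units and under $x\mapsto(\ph(x)-x^p)/p$. So it contains the components of $\varepsilon$ and $c$, and the $c_i$. This proves (iii).

Let $\AH(T)=\exp(\sum T^{p^i}/p^i)$. For a Witt vector whose components $x_i\in\mathfrak n_r$ tend to $0$, put $\AH(x_0,x_1,\ldots)=\prod\AH(x_i)$. This is a homomorphism, and $\AH\circ\mathsf V=\AH$. Define $P(x)=\AH(c\langle x\rangle)\bmod\bE$. Since
$$c\langle\bE x\rangle=[\bE]c\langle x\rangle+\mathsf V(c\langle\ph(x)\rangle),$$
we get $P(\bE x)=P(\ph(x))$. On each $Y$-adic graded piece, the sequence in (i) is, up to units, $\WW\xrightarrow{\xi}\WW\xrightarrow{\theta}\cO_\CC\to0$. So it is exact.

Finally, $\langle x\rangle=\sum\mathsf V^i(c\langle c_i\ph^i(x)\rangle)$ gives $P(\cL x)=\AH(\langle x\rangle)$. Comparing logarithms shows that $\AH(\langle x\rangle)=\Ex(x)$ for $x\in T\cD[[T]]$. Specializing $T$ to $\varpi^\delta$ or $X$ proves (ii).
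\end{proof}

For $f=\sum_{i\geq1}p^{i-1}[f_i]\in W(\CC^\flat)$, put $|f|_i=\max(0,-v(f_1),\ldots,-v(f_i))$. This is the least $\delta\geq0$ such that $\varpi^\delta f$ is integral modulo $p^i$. Inequality \eqref{Eprod} still holds, and $|\ph(f)|_i=p|f|_i$. The map $\iota$ extends to
$$\cE/p^n\to\cD[1/\varpi]/p^n\subset W_n(\CC^\flat)[[X]].$$
Every coefficient of $\iota(f)$ has pole order at most that of $f$, and $|\iota_0(f)|_i=|f|_i$. We say that a series is \emph{bounded by $m$} if each of its coefficients satisfies $|\cdot|_i\leq m_i$ for all $i\leq n$.

For the rest of this section, let $A=B^{p^\kappa}\Ex(g)$ be primitive, let $m$ be as in Proposition \ref{Pgrowth}, and put
$$\Theta=\max(z_n,\ \tau(m_n),\ z_n+w_1-e').$$
All our error terms will have pole order at most $\Theta$. Note that $\Theta$ does not depend on $K'$.

\begin{lemma}\label{Lclass}
The series $\alpha=\ph(\bl)/\bs$ is bounded by $z$, and $\alpha\equiv1\pmod p$. There are $a_0\in\cO^\flat$ and $\bg\in\mathfrak n_0$ with the following properties.
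\begin{enumerate}[(i)]
\item We have $A(\pi)=[a_0]P(\bg)$ in $S_0$, and $\bg/\bs$ is bounded by $m$.
\item We have $\big|\big(\dot\bg-c_0(0)\dot\bA/\bA(0)\big)/\bs(0)\big|_n\leq\Theta$.
\item If $0<w_1<e^*$, then $g$ has order $d=e^*-w_1$ modulo $p$, and $\bg(0)\equiv\iota_0(g)$ modulo $(p,\varpi^{d+1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A_1=\Ex(g)$ and $\cJ=\iota(J(m))\cD+p^n\cD$. This ideal contains $\bs$, so it is $(p,\varpi)$-adically open. The maps $\ph\iota$ and $\iota\ph$ agree modulo $p$, so $\ph\iota(b_l)=\iota\ph(b_l)(1+\eta_l)$ with $\eta_l\in p\cD$. Put $\partial^{(\mu)}=\prod_l\partial_l(\partial_l-1)\cdots(\partial_l-\mu_l+1)$. Taylor's formula gives
\begin{align*}
\ph\iota(x)&=\sum_\mu\iota\ph(\partial^{(\mu)}x)\,\frac{\eta^\mu}{\mu!}\qquad(x\in R),\\
\ell(\iota A_1)&=\iota(g)-\sum_{\mu\neq0}\iota\ph(\partial^{(\mu)}\log A_1)\,\frac{\eta^\mu}{p\,\mu!}.
\end{align*}
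Here $\eta^\mu/\mu!\in p\cD$ for $\mu\neq0$. By Lemma \ref{Lideal}, $\cJ$ is stable under $\ph$ and contains $\ell(\iota A_1)$. The same argument for $Z^q$ and $J(z)$ shows that $q\ell(\iota Z)/\bs$ is bounded by $z$. The analogue of \eqref{Ebeta} in $\cD$ then gives the claims about $\alpha$.

\emph{To (i):} If $B\neq1$, write $\iota(B)=[B_0]B_1$, where $B_1\in\cD^\times$ and $B_1(0)=1+\xi x$ for some $x\in\WW$. Put $f=B_1/(1+\bE x)\in1+X\cD$. If $B=1$, put $B_0=f=1$. Take $a_0=B_0^{p^\kappa}$ and
$$\bg=\cL\big(\ell(\iota A_1)+p^\kappa\ell(f)\big).$$
Then $A(\pi)=[a_0]P(\bg)$ by Lemma \ref{Llinear}(ii), and $\bg\in\cJ$ by the above and Lemma \ref{Lideal}.

\emph{To (ii):} The image of $\ph$ has no linear term. So for a unit $y$, the linear coefficient of $\ell(y)$ is $\dot y/y(0)$. Hence $\dot\bg-c_0(0)\dot\bA/\bA(0)$ is the sum of the terms $\dot c_i\,\ph^i(\ell(\iota_0A_1))$ and, if $B\neq1$, a multiple of $p^\kappa\dot\bE$. Now $\dot c_i,\dot\bE\in\mathfrak c$ and $J(m)\subseteq(p,u^{e^*-w_1})$. So the difference lies in
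$$\dot\bl\cdot(p,\varpi^{e^*-w_1})+(\bs(0),p^n).$$
Since $p\dot\bl$ is a unit times $\dot\bs$, and $\dot\bs/\bs(0)$ is bounded by $z$, the pole order in (ii) is at most $\max(z_n,\,z_{n+1}-e^*+w_1)$. If $z_{n+1}\leq z_n+e$, this is at most $\Theta$. Otherwise $n\geq2$ by \eqref{Ez}, and $z_{n+1}\leq e^*$ by Lemma \ref{Lauto}. We then use $w_1\leq m_{n-1}\leq\tau(m_n)$.

\emph{To (iii):} Since $w_1<e^*$, either $B=1$ or $\kappa>0$. So $\omega_l\equiv\sum_i\ph^i(\partial_lg)\pmod p$. The leading term of $g$ modulo $p$ is not a $p$th power, so some $\partial_l$ does not kill it. Its order is therefore $d$. Up to a $p$th power, $A_1$ is $\Ex(g_0)$ with $g_0\in u^dR$ and $g_0\equiv g\pmod p$. Since $\iota\Ex(g_0)\equiv1+\iota(g_0)\pmod{\varpi^{2d}}$, we have $\ell(\iota\Ex(g_0))\equiv\iota(g_0)\pmod{\varpi^{2d}}$. Now apply Lemma \ref{Llinear}(iii).
\end{proof}

\begin{prop}\label{Pradius}
Assume $h_n(1)=z_n$. Let $0\neq a'\in\cO_{K'}$ have image $[a_0]P(\bg)$ in $S_0$, where $\bg\in\mathfrak n_0$ and $\bg/\bs$ is bounded by $m$. Then there is $\bar y\in\CC^\flat$ with $\bar y^p-\bar y=\bg(0)/\bs(0)\bmod p$ such that
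$$\max(\Theta,\,h_n(a';K'))=\max(\Theta,\,|\Xi|_n),\qquad\text{where}\quad\Xi=\frac{\dot\bg+[\bar y]\dot\bs}{\bs(0)}.$$
\end{prop}

\begin{proof}
For $x=\sum x_iX^i\in W_n(\CC^\flat)[[X]]$, put $r(x)=\limsup|x_i|_n/i$.

\emph{Step 1: the conductor is a radius.} Solving one Witt component at a time, we find $x_0,x_0'\in\varpi^\delta\WW$, for some $\delta>0$, with $\bg(0)=\ph(x_0)-\xi x_0+p^nx_0'$. Put $\bg_1=\bg-(\ph-\bE)x_0-p^nx_0'\in X\cD$. Then $a'=[a_0]P(x_0')^{p^n}P(\bg_1)$. Since $\xi$ is invertible in $W_n(\CC^\flat)$, there is a unique $\bx\in W_n(\CC^\flat)[[X]]$ with
\begin{equation}\label{Efrob}
\ph(\bx)-\bE\bx=\bg,\qquad\bx(0)=x_0.
\end{equation}
By Lemma \ref{Llinear}(i), $P(\bg_1)$ is a $p^n$th power in $1+YS_r$ if and only if $\bx\in\cD_r/p^n$.

Suppose $r>h_n(a';K')$. By Proposition \ref{Pdisc}(i), $P(\bg_1)$ is the $p^n$th power of a unit of $S_r$, and $S_r$ contains the $p^n$th roots of unity. So the unit can be taken in $1+YS_r$, and $r(\bx)\leq r$.

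Conversely, suppose $r>\max(z_n,r(\bx))$. Then $\delta_0=\sup_i(|\bx_i|_n-ir)\geq 0$ is finite, and \eqref{Efrob} gives $p\delta_0\leq\delta_0$. So $\bx\in\cD_r/p^n$, and $a'$ is a $p^n$th power in $S_r$. As $r>z_n=h_n(1)$, the domain $S_r$ also contains $\zeta_{p^n}$. Proposition \ref{Pdisc}(ii) gives $h_n(a';K')\leq r$. We conclude that
\begin{equation}\label{Estep1}
\max(z_n,h_n(a';K'))=\max(z_n,r(\bx)).
\end{equation}

\emph{Step 2: untwisting.} Put $\by=\bx/\bl$, $y=\by(0)$, $\bar y=y\bmod p$ and $\gamma=\bg/\bs$. Equation \eqref{Efrob} becomes $\alpha\ph(\by)-\by=\gamma$. Choose $\sigma\in W_n(\CC^\flat)$ with $\sigma\equiv1\pmod p$ and $\ph(\sigma)=\alpha(0)\sigma$. We have
$$\ph(y)=y+\gamma(0)-(\alpha(0)-1)\ph(y),\qquad\ph(\sigma)=\sigma+(\alpha(0)-1)\sigma.$$
Since $p\mid\alpha(0)-1$, induction on $i$, using \eqref{Eprod} and admissibility, gives
\begin{equation}\label{Eysigma}
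|y|_i\leq m_i/p,\qquad|\sigma|_i\leq z_i/p\qquad(i\leq n).
\end{equation}
The series $\Delta=\by-y$ satisfies
$$\alpha\ph(\Delta)-\Delta=\nu,\qquad\nu=\gamma-\gamma(0)-(\alpha-\alpha(0))\ph(y).$$
Both $\nu$ and $\sigma\nu$ are bounded by $m$. From $\dot\alpha=-\alpha(0)\dot\bs/\bs(0)$ we find that $\dot\nu=(\dot\bg+y\dot\bs)/\bs(0)$. Thus
$$\sigma\dot\nu-\Xi=(\sigma-1)\dot\nu+(y-[\bar y])\dot\bs/\bs(0).$$
By \eqref{Eysigma}, the pole order of the right side is at most the largest of the numbers $m_i+z_j/p$ with $i<n$, and $m_i/p+z_j$ with $j<n$, where $i+j=n+1$. Since $m_i+z_j\leq m_n$ and $z_j\leq m_j$, each of these is at most $(1-\frac1p)m_{n-1}+\frac1pm_n$. By \eqref{Egap},
\begin{equation}\label{Estep2}
|\sigma\dot\nu-\Xi|_n\leq\Theta.
\end{equation}

The series $\alpha/\alpha(0)$ is bounded by $z$, so it is a unit of $\cD_{z_n}/p^n$. The same holds for $U=\prod_{i\geq0}\ph^i(\alpha(0)/\alpha)$. We have $\ph(\sigma U)=\alpha\sigma U$. So $D=\sigma U\Delta$ and $G=\sigma U\nu$ satisfy $\ph(D)-D=G$, that is, $D=-\sum_{i\geq0}\ph^i(G)$. Moreover $\max(z_n,r(D))=\max(z_n,r(\bx))$.

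\emph{Step 3: the linear term dominates.} Let $H=|\sigma\dot\nu|_n=|G_1|_n$. We have $|U_i|_n\leq iz_n$ and $m_n\leq2\tau(m_n)\leq2\Theta$. So for $i\geq2$,
$$|G_i|_n\leq\max\big((i-1)z_n+H,\ (i-2)z_n+m_n\big)\leq\max\big((i-1)\Theta+H,\ i\Theta\big).$$
Hence $r(D)\leq\max(\Theta,H)$. If $H>\Theta$, then $|G_i|_n<iH$ for all $i\geq2$, so $|D_{p^i}|_n=|\ph^i(G_1)|_n=p^iH$ for all $i$. Thus $\max(\Theta,r(D))=\max(\Theta,H)$. Together with \eqref{Estep1} and \eqref{Estep2}, this proves the proposition.
\end{proof}

\section{Extensions of the form $K(\zeta_{p^n},\sqrt[p^n]{a})$}\label{Smain}

If $\zeta_q,\zeta_{p^n}\in K$, choose $\zeta_{p^n}$ with $\zeta_{p^n}^{p^{n-1}}=\zeta_p=\zeta_q^{q/p}$, and use it to view the Kummer character $\chi_a$ as taking values in $p^{-n}\ints/\ints$. Kato's Swan conductor of $\chi_a$ is $h=h_n(a)$ by \cite{KS}. If $h>0$, its refined Swan conductor $\rsw(\chi_a)$ lies in $\pi^{-h}\Omega^1_{\cO_K}(\log)\otimes k$. We fix the sign so that the character of order $p$ attached to $1+(\zeta_p-1)^pf$, with $-e^*<v(f)<0$ and $p\nmid v(f)$, has refined Swan conductor $df$ (\cite{Ka}).

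\begin{theorem}\label{Tmain}
Let $K$ be a complete discrete valuation field of mixed characteristic $(0,p)$ with separably closed residue field $k$. Let $a\in K^\times$ and $n\geq1$.
\begin{enumerate}[(i)]
\item Suppose $\zeta_q\in K$. Let $s$ be as in \S\ref{Spoles}, and let $A$ be any primitive element with $A(\pi)\in a(K^\times)^{p^n}$. Put $w_i=|d\log A/s|_i$ and $z_i=|d\log s|_i$. Then
$$h_n(a)=\max\left(w_n,\ z_n+\frac{w_1}p\right).$$
In particular, $h_n(1)=z_n$ and $h_1(a)=w_1$.
\item Suppose also that $\zeta_{p^n}\in K$. Then $h_n(a)=w_n$. If $h=w_n>0$, then modulo $p^n$ and terms of smaller pole order,
$$\frac{d\log A}s\equiv p^{n-1}u^{-h}\sum_ld_l\,d\log b_l\qquad(d_l\in\Lambda),$$
and $\rsw(\chi_a)=\pi^{-h}\sum_l\bar d_l\,d\log b_l(\pi)$.
\item Suppose $p=2$ and $\zeta_4\notin K$. Let $K'=K$ if $k$ is perfect, and otherwise let $K'=K^{(N)}$ for an odd $N>16^n$. Then $h_n(a)=16^{-n}\lceil16^nh_n(a;K')\rceil$. For $n\geq2$,
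$$h_n(a;K')=\max\left(h_1(-1;K'),\ h_n(a;K'(\zeta_4))+\tfrac12h_1(-1;K')\right).$$
Here $h_n(a;K'(\zeta_4))$ is given by (i), and the quadratic conductors $h_1(\,\cdot\,;K')$ are classical (\cite[Lemma 3.3]{Ob}).
\end{enumerate}
\end{theorem}

If $p$ is odd and $\zeta_p\notin K$, then $h_n(a)=h_n(a;K(\zeta_p))$, so the theorem covers every $K$. The computation is finite, since the polar parts involved depend only on $A$ and $Z$ modulo $p^n$ and a power of $u$.

\begin{proof}
\emph{To (i):} We may assume $a=A(\pi)$. We use induction on $n$, and first check that $h_n(1)=z_n$. For $n=1$ both sides are $0$. For $n\geq2$, apply the induction hypothesis to $Z^{q/p}$. By Corollary \ref{Cz},
$$h_n(1)=h_{n-1}(\zeta_p)=\max(z_n,\,z_{n-1}+z_2/p)=z_n.$$

Let $M=\max(w_n,z_n+w_1/p)$. We claim that $\Theta\leq M$, with strict inequality if $M>z_n$. By Proposition \ref{Pgrowth}, either $\tau(m_n)\leq z_n$ or $\tau(m_n)<w_n$. If $w_1<e^*$, then $w_1-e'<w_1/p$. If $w_1=e^*$, then Lemma \ref{Lauto} and \eqref{Ez} give
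\begin{equation}\label{Etop}
w_n=e^*+(n-1)e>z_n+e.
\end{equation}
This proves the claim.

Let $K'$ be a test field. By Lemma \ref{Lclass}(ii) and the chain rule, we may replace $\Xi$ in Proposition \ref{Pradius} by $\sum_l\vartheta_l\Xi_l$. Here $\vartheta_l\in\WW$ is the linear coefficient of $\iota(b_l)/\iota_0(b_l)$, and
$$\Xi_l=c_0(0)\,\iota_0(\omega_l/s)+[\bar y]\,\iota_0(\partial_ls/s).$$
Since $v(\bar y)\geq-w_1/p$, we have $|\Xi_l|_n\leq M$. So $h_n(a;K')\leq M$ for every $K'$, and $h_n(a)\leq M$ by Lemma \ref{Ltest}.

For the reverse inequality we may assume $M>z_n$, because $h_n(a)\geq h_n(1)$. Take $K'=K_{l,N}$ with $p^n\mid N$. Modulo $p^n$, we have $\vartheta_l=t_0/(1+t_0)$ and $\vartheta_i=0$ for $i\neq l$. It suffices to find $l$ such that $|\Xi_l|_n=M$ for all $N$. For then $h_n(a)\geq h_n(a;K')=M-1/N$ as soon as $M-1/N>\Theta$.

If $w_n>z_n+w_1/p$, choose $l$ with $|\omega_l/s|_n=w_n$, and we are done. Otherwise $M=z_n+w_1/p$. Then $w_1>0$, we have $z_n>0$ because $w_n\geq w_1$, and $w_1<e^*$ by \eqref{Etop}. Choose $l$ with $|\partial_ls/s|_n=z_n$. Since $z_{n-1}<z_n$, the leading term of $\partial_ls/s$ modulo $p^n$ is $p^{n-1}f_1$, for some nonzero $f_1\in ku^{-z_n}$. Let $f_2\in ku^{-w_1}$ be the leading term of $g/s$ modulo $p$. It is not a $p$th power, as $g$ is reduced and $s\equiv\lambda^p$. By Lemma \ref{Lclass}(iii), $\bar y^p$ equals $\iota_0(f_2)$ up to terms of higher valuation.

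So the second summand of $\Xi_l$ has pole order $M$, with leading term $p^{n-1}[\bar y\,\iota_0(f_1)]$. Suppose $|\Xi_l|_n<M$. Since $c_0(0)\equiv1$ modulo $(p,\varpi)$, the leading term of $\omega_l/s$ is then $p^{n-1}f_3$, where $f_3\in ku^{-M}$ and $\iota_0(f_3)$ equals $-\bar y\,\iota_0(f_1)$ up to higher valuation. As $\iota_0$ embeds $k((u))$ isometrically in $\CC^\flat$, we get $f_2=(-f_3/f_1)^p$. This is a contradiction.

\emph{To (ii):} Now $z_n=h_n(1)=0$. So $h_n(a)=w_n$, and $m_n=w_n$ by Proposition \ref{Pgrowth}. If $n\geq 2$, then $w_{n-1}\leq m_{n-1}<h$. Thus the leading term has the stated form.

Suppose first that $h\leq e^*$. Fix $l$, and let $K'=K_{l,N}$ for a large multiple $N$ of $p^n$. With $s_0$ as in \eqref{Es}, put $x=t\cdot j(d_lu^{-h}s_0)\in R'$, and let $\tilde x$ be its image in $\cD$. The element $a'=a(1-x(\pi'))^{p^{n-1}}$ satisfies the hypothesis of Proposition \ref{Pradius}, with $\bg$ replaced by $\bg+p^{n-1}\cL\ell(1-\tilde x)$. Modulo terms of pole order less than $h-1/N$, the element $\Xi$ for $a$ is $p^{n-1}t_0\,\iota_0(d_lu^{-h})$. Modulo such terms, the added series changes $\Xi$ by $-p^{n-1}\dot{\tilde x}/\bs(0)$. These cancel, because $N(e^*-h)+1\equiv1\pmod p$. Hence $h_n(a';K')<h-1/N$.

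We have $v(s_0(\pi)-(\zeta_p-1)^p)>e^*$. So over $K'$, and modulo characters of Swan conductor at most $Nh-2$, the character $\chi_a$ agrees with the character of order dividing $p$ attached to $1+(\zeta_p-1)^pd_l\pi^{-h}\pi'$. The refined Swan conductor of the latter, at level $Nh-1$, is $d_l\pi^{-h}\pi'\,d\log\pi'$.

Kato, Leal and Saito \cite[\S3]{KLS} lift $\rsw$, on characters of conductor at most $h$, to a homomorphism with values in $(\pi^{-h})/(\pi^{-h_0})\otimes\Omega^1_{\cO_K}(\log)$, where $h_0=\max(h-e,\lfloor h/p\rfloor)$. These lifts are compatible with change of level and with extensions of complete discrete valuation fields. Write $\rsw(\chi_a)=\pi^{-h}\sum d_i'\,d\log b_i(\pi)$. Its lift pulls back to $d_l'\pi^{-h}\pi'\,d\log\pi'$ modulo $\pi'^{\,2-Nh}$. Therefore $d_l'=\bar d_l$.

Now suppose $h>e^*$. By Lemma \ref{Lauto}, $n\geq2$ and $w_{n-1}=h-e>e'$. Kato defines $\rsw(\chi)$ by the symbols $\{\chi,1+xT\}$, and $(1+xT)^p$ equals $1+pxT$ up to higher order when $v(x)>e'$. Hence $\rsw(p\chi_a)=p\cdot\rsw(\chi_a)$. On the other hand, apply the proof of Lemma \ref{Lauto} to $f=\omega_l/s$. It shows that the terms of $s_0f_n$ and $s_1f_{n-1}$ in $u^{e^*-h}$ cancel modulo $p$. Also $v(s_0(\pi)+ps_1(\pi))>e^*$, since $s(\pi)=0$. So the asserted value of $\rsw$ is likewise multiplied by $p$ in passing from $n$ to $n-1$. We conclude by induction on $n$.

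\emph{To (iii):} The degree of the extension divides $4^n$, so the first claim follows from Lemma \ref{Ltest}. The second is Herbrand's theorem for the quadratic subextension $K'(\zeta_4)/K'$; see \cite[Corollary 2.2]{Ob}.
\end{proof}

By fact (c) of \S\ref{Shigher}, the largest nonlogarithmic jump of a wildly ramified $K(\zeta_{p^n},\sqrt[p^n]a)/K$ is $1+h_n(a;K^{(1)})$. So the theorem computes it as well.

\begin{corollary}\label{Cfiltration}
Suppose $\zeta_q\in K$. Let $\Gamma$ be the group generated by $K^\times$, $\zeta_{p^n}$, and finitely many $p^n$th roots of elements of $K^\times$, and let $G=\Gal(K(\Gamma)/K)$. For $x\in\Gamma$ of order $p^i>1$ modulo $K^\times$, put $h(x)=h_i(x^{p^i})$. Then for $r>0$, the fixed field of $G^r$ is generated over $K$ by the $x$ with $h(x)<r$. In particular, all jumps of the filtration lie in $\frac1p\ints$.
\end{corollary}

\begin{proof}
The field $K$ contains $\zeta_4$ and all roots of unity of prime order. So by \cite[\S1]{GH}, each intermediate field is $K(\Gamma')$ for a group $K^\times\subseteq\Gamma'\subseteq\Gamma$, and $[K(\Gamma'):K]=[\Gamma':K^\times]$. Hence the Galois closure of $K(x)$ is $K(\zeta_{p^i},x)$. Since $G^r$ is normal, it fixes $x$ if and only if $h(x)<r$.
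\end{proof}

\begin{example}
Let $K$ be the completed maximal unramified extension of $\rats_3(\zeta_9)(b)$ for the Gauss valuation, and let $\pi=1-\zeta_9$. We may take $Z=(1-u)^3$, so that $s\equiv-u^9+3u^6-3u^3\pmod9$. Let $a=A(\pi)$, where
$$A=(1-bu^8)\left(\frac{(1-bu^2)(1-b^2u^4)}{1-bu^5}\right)^3.$$
This is primitive, and $d\log A\equiv(bu^{-1}s-3b^3u^6)\,d\log(b/u)$ modulo $(9,3u^8,u^{16})$. So the character $\chi_a$ of order $9$ has conductor $3$ and refined Swan conductor $(b/\pi)^3d\log(b/\pi)$. The four factors of $a$, taken separately, have conductors $7$, $7$, $5$ and $4$.
\end{example}

\begin{example}
The second entry of the maximum cannot be dropped. Let $p$ be odd, let $k$ be algebraically closed, and let $K=\Frac(W(k))(\pi)$ with $\pi^{p-1}=-p$. Then $e=p-1$, $z_n=(n-1)e$, and $s$ is a unit times $u(p+u^e)$. For $a=-p^p(1-p)$ we take $A=u^{pe}(1+u^e)$, so that
$$\omega_0=e\left(p+u^e-\frac{u^{2e}}{1+u^e}\right).$$
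Thus $w_1=1$, and $w_n\leq(n-2)e+1$ for $n\geq2$. Hence $h_n(a)=(n-1)e+1/p$ for $n\geq2$, in agreement with \cite{CM}.
\end{example}

\begin{example}
We recover \cite[Theorem 5.1]{Ob}. Let $p=2$ and $K=\Frac(W(k))$, with $k$ algebraically closed. Let $n\geq2$ and $a=2^\nu(1+2x)$, with $\nu\geq0$ and $x\in W(k)$. We apply Theorem \ref{Tmain}(i) over $K(\zeta_4)$, with uniformizer $1-\zeta_4$ and $Z=1-u$. Then $z_2=0$, and $z_n=2n-3$ for $n\geq3$. By Theorem \ref{Tmain}(iii),
$$h_n(a)=\tfrac12+\tfrac12\max(1,\,w_n,\,z_n+w_1/2).$$
By Lemma \ref{Lexist}(i), $a$ has a primitive lift
$$A=u^{2\nu}(1-u)^\nu\,(1-[\bar x^{1/2}]u)^2\,(1-[\bar x+\bar x^{1/2}]u^3)\,\Ex(g),\qquad g\in(u^5,2u^3,4u).$$
The last factor contributes at most $2n-3$ to $w_n$.

If $\nu$ is odd, then $w_1=3$, so $w_n=2n+1$ and $h_n(a)=n+1$. If $\nu$ is even and $\bar x\neq\nu/2$ in $k$, then $w_1\leq1$ and $w_2=3$, so $w_n=2n-1$ and $h_n(a)=n$. If $\bar x=\nu/2$, then $a\in(-4)^{\nu/2}(1+4W(k))$, and we can take $A=u^{2\nu}\Ex(g)$ instead. This gives $h_n(a)=n-\frac12$ if $\nu/2$ is odd and $n\geq3$, and $h_n(a)=n-1$ otherwise.
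\end{example}

\end{document}
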